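\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Convex solutions of the dispersionless constrained Toda hierarchy
and the range of the symmetric radial L\"owner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conformal maps of reflection-symmetric domains are known to solve the
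dispersionless constrained Toda hierarchy, and maps with two symmetric slits are
known to solve the symmetric radial L\"owner equation. We obtain exact
descriptions in both directions for real solutions with convergent Lax function.
The Hessian of the $F$-function in the times $t_1,t_2,\ldots$ is non-negative if
and only if the Lax function is a conformal map of a symmetric domain followed by
the inverse of a univalent self-map of the upper half plane. Otherwise the Hessian
has infinitely many negative squares. The symmetric radial L\"owner equation,
driven by measures on the real line, carries one Lax function to another if and
only if the difference of their Hessians in all the times is non-negative.
Finally, the convex Lax functions form the closure of the set generated from discs
by one-variable reductions.
\end{abstract}

\tableofcontents

\section{Introduction}

The constrained Toda hierarchy of Krichever and Zabrodin \cite{KZ} has a
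dispersionless limit, found by Takebe and Zabrodin \cite{TZ}. It is an infinite
system of relations among the second derivatives $F_{jk}$ of a function
$F(t_0,t_1,\ldots)$. The B-Toda (large BKP) hierarchy has the same limit
\cite{Z24}, so everything below applies to it as well.

Dispersionless hierarchies meet conformal maps in two ways: through domains
parametrized by harmonic moments \cite{WZ}, and through slit domains, which give
finite-dimensional reductions \cite{GT,ATZ}. Both links were established for the
constrained hierarchy in \cite{TZ}. Domains symmetric with respect to the real
axis give solutions; this was recently developed in detail by Zabrodin \cite{Z26}.
One-variable reductions obey the symmetric radial L\"owner equation
\begin{equation}\label{int1}
\frac{\p\log w}{\p\log r}=-\frac{w-w^{-1}}{w+w^{-1}-\eta}
\end{equation}
with a real driving function $\eta$, and maps with two symmetric slits solve it
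with $\eta=2\cos\xi$.

These results lead from domains to solutions, and their literal converses are
false. A real solution need not come from a domain. Reductions with $|\eta|>2$
exist and need not be slit maps (see Section~\ref{sec:red}). We determine here the
full range of equation (\ref{int1}) and its geometric meaning. The answer is given
by the Hessian of $F$. We prove the following for convergent Lax functions.

\begin{enumerate}
\item The matrix $(F_{jk})_{j,k\ge1}$ is non-negative if and only if
$\alpha(z)=\beta(w(z))$, where $\alpha$ is a univalent self-map of the upper half
plane and $\beta$ is a conformal map onto a symmetric domain. It is enough to
assume that the matrix has finitely many negative squares
(Section~\ref{sec:convex}). The solutions built from domains in \cite{TZ,Z26}
belong to the case $\alpha=\id$.
\item The difference of two Hessians $(F_{jk})_{j,k\ge0}$ is non-negative if and
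only if the Lax functions are related by a similar pair of univalent maps
(Section~\ref{sec:order}). This happens if and only if they are joined by the
measure-driven form of (\ref{int1}) (Section~\ref{sec:loewner}).
\item The convex Lax functions are exactly the limits of those obtained from discs
by one-variable reductions with growing $r$ (Section~\ref{sec:red}).
\end{enumerate}

The closest earlier results belong to function theory. Second derivatives of
dispersionless tau-functions are Grunsky coefficients \cite{Teo}, and univalence
is equivalent to the Grunsky inequalities \cite{Gr,Duren}. For real coefficients
they say that a symmetric matrix lies between $-1$ and $1$ (cf.\ \cite{Bauer}).
Convexity of $F$ is only the lower bound, and it does not imply univalence.
FitzGerald \cite{FG} and Horn \cite{Horn} characterized univalent self-maps
$\alpha$ of the half plane by positivity of the kernel
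$\log\frac{\alpha(a)-\alpha(b)}{a-b}$. This kernel is the degenerate case $r\to0$
of ours. We use the idea, due to Bergman and Schiffer \cite{BS} and FitzGerald
\cite{FG}, that a positive kernel forces analytic continuation. In our problem
neither $w(z)$ nor $z(w)$ extends to a domain known in advance, so we continue the
graph of $w$ as an analytic curve. This is done in the appendix. L\"owner
representations of semigroups of self-maps are known for real coefficients
\cite{Tammi} and for boundary fixed points \cite{Gum}. The semigroup in
Section~\ref{sec:loewner} contains the first of these, but its general element is
not a self-map in either direction.

\section{The dispersionless hierarchy and its Hessian}

All times are real. Put $F_{jk}=\p_{t_j}\p_{t_k}F$ and
\[
D(z)=\sum_{k\ge1}\frac{z^{-k}}{k}\p_{t_k},\qquad \nabla(z)=\p_{t_0}+D(z),\qquad
w(z)=ze^{-\p_{t_0}\nabla(z)F}.
\]
Thus $w(z)=z/r+O(1)$ with $r=e^{F_{00}}$. The inverse series $z(w)$ is the Lax
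function. The hierarchy is the equation \cite{TZ}
\begin{equation}\label{hir}
E(w(a),w(b))=(b^{-1}-a^{-1})e^{\nabla(a)\nabla(b)F},\qquad
E(a,b):=\frac{a-b}{ab-1}.
\end{equation}
At each point of the space of times it expresses the Hessian through $w$. Every
real series $w$ with $r>0$ occurs, since the quadratic function with the
corresponding Hessian is a solution. As in \cite{Z26}, we assume throughout that
$w(z)$ converges for large $|z|$. So $w$ belongs to the group $\cG$, under
composition, of convergent series $cz+c_0+c_1z^{-1}+\ldots$ with real coefficients
and $c>0$.

Put $L(a,b)=-\log(1-(ab)^{-1})$. Equation (\ref{hir}) gives
\begin{equation}\label{K}
K_w(a,b):=D(a)D(b)F=\log\frac{r(w(a)-w(b))}{a-b}+L(w(a),w(b)).
\end{equation}
If $\tilde w=\varphi\circ w$ corresponds to $\tilde F$, then
\begin{equation}\label{M}
\nabla(a)\nabla(b)(\tilde F-F)=M_\varphi(w(a),w(b)),\qquad
M_\varphi(a,b):=\log\frac{E(\varphi(a),\varphi(b))}{E(a,b)}.
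\end{equation}
We shall need the identities
\begin{equation}\label{cocycle}
M_{\chi\circ\psi}(a,b)=M_\chi(\psi(a),\psi(b))+M_\psi(a,b),\qquad
M_\psi(a,\infty)=\log\frac{a}{\psi(a)}.
\end{equation}

By a \emph{kernel} we mean a convergent series
$A(a,b)=\sum_{j,k\ge0}A_{jk}a^{-j}b^{-k}$ with a real symmetric matrix. Its number
of negative squares, $\ind A$, is the supremum of the dimensions of spaces of
finitely supported vectors on which the matrix is negative definite. We write
$A\ge0$ if $\ind A=0$. Two elementary facts will be used without comment.

First, substituting $f(a),f(b)$ for $a,b$, with $f\in\cG$, preserves $\ind A$,
because it acts on each corner of the matrix by a triangular congruence.

Second, $A\ge0$ holds if and only if $\sum\lambda_i\lambda_jA(a_i,a_j)\ge0$ for
all real $\lambda_i$ and all large real $a_i$. If $A_{0k}=0$ for all $k$, it also
holds if and only if $(\p_a\p_bA)(a,\bar b)$ is a non-negative Hermitian kernel on
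some open set near $\infty$. Indeed, the matrix is a bounded form on a suitably
weighted $\ell^2$ space. By the identity theorem the vectors $(a^{-k})_k$,
respectively $(ka^{-k-1})_{k\ge1}$, span a dense subspace.

We call $w$ \emph{convex} if $K_w\ge0$, that is, if $(F_{jk})_{j,k\ge1}\ge0$. This
is a natural condition: if a tau-function is the Laplace transform in
$t_1,t_2,\ldots$ of a positive measure, its logarithm is convex, and so is a limit
$F$ of rescaled logarithms.

\section{Convex solutions and conformal maps}\label{sec:convex}

Let $\HH$ be the upper half plane and
\begin{gather*}
\Delta=\{|w|>1\}\cup\{\infty\},\qquad \Delta^+=\Delta\cap\HH,\qquad
J=\Delta\cap(\RR\cup\{\infty\}),\\
V=\{z\in\HH:|z|>R\},\qquad \sigma(z)=1/\bar z,
\end{gather*}
where $R$ is as large as needed. We introduce four subsets of $\cG$:
\begin{align*}
\cP&=\{\alpha:\ \alpha|_V\text{ extends to a univalent map }\HH\to\HH\},&
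\cN&=\{\alpha\in\cP:\ \alpha\circ\sigma=\sigma\circ\alpha\},\\
\cS&=\{\beta:\ \beta\text{ extends univalently to }\Delta\},&
\cD&=\{\beta\in\cS:\ \beta(\Delta)\subset\Delta\}.
\end{align*}
The elements of $\cS$ are the normalized conformal maps onto symmetric simply
connected domains containing $\infty$. They map $\Delta^+$ into $\HH$.

\begin{theorem}\label{th1}
For $w\in\cG$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $w$ is convex.
\item[(b)] For some $C\ge0$ the kernel $K_w(a,b)+CL(w(a),w(b))$ has finitely many
negative squares.
\item[(c)] $w|_V$ extends to a univalent map $U\to\Delta^+$, where
$V\subset U\subset\HH$ is a domain, and $|w(z)|\to1$ as $z$ tends to any point of
$\p U\cap\HH$.
\item[(d)] $\alpha=\beta\circ w$ for some $\alpha\in\cP$, $\beta\in\cS$.
\end{itemize}
\end{theorem}

The boundary condition in (c) says that the graph of $w$ is closed in
$\HH\times\Delta$. For the map of a symmetric domain, a set is removed from the
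$z$-plane and the image is all of $\Delta^+$. For a general convex solution, sets
are removed from both $\HH$ and $\Delta^+$.

The proof rests on two lemmas. The first is proved in the appendix.

\begin{lemma}\label{cont}
Condition (b) implies (c). If $\ind(K_w-L)<\infty$, then (c) holds with
$U\subset\Delta^+$.
\end{lemma}

\begin{lemma}\label{glue}
Condition (c) implies (d). If $U\subset\Delta^+$, one can take $\alpha\in\cN$ and
$\beta\in\cD$.
\end{lemma}

\begin{proof}
Glue $\HH$ and $\Delta^+$ by identifying $z\in U$ with $w(z)$. Call the result
$Y$, and let $\iota_1:\HH\to Y$, $\iota_2:\Delta^+\to Y$ be the open embeddings.
The space $Y$ is Hausdorff because the graph of $w$ is closed. It is simply
connected by van Kampen's theorem, since $U$ is connected.

Let $\zeta_n\in\Delta^+$ tend to $\zeta\in J$. We claim that $\iota_2(\zeta_n)$
has no limit point in $Y$. Such a point cannot lie in $\iota_2(\Delta^+)$, so it
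is $\iota_1(z)$ with $z\in\HH$. Along a subsequence we then have
$\zeta_n=w(z_n)$ with $z_n\to z$. The graph is closed in $\HH\times\Delta$, so
$\zeta=w(z)\in\Delta^+$, a contradiction.

In particular $Y$ is not compact. It is not conformally equivalent to $\CC$
either: otherwise $1/\iota_2$ would tend to zero along $J$ and would vanish
identically by reflection. By uniformization we may identify $Y$ with $\HH$. Put
$\alpha=\iota_1$, $\beta=\iota_2$. By the claim and the reflection principle,
$\beta$ extends meromorphically to $\Delta$ with
$\beta(\bar\zeta)=\overline{\beta(\zeta)}$. It is an open map, injective on the
dense set $\Delta\setminus J$, hence injective. Composing with an automorphism of
$\HH$, we get $\beta(\infty)=\infty$, so $\beta\in\cS$. Since
$\alpha=\beta\circ w$ on $V$, we have $\alpha\in\cP$.

Now let $U\subset\Delta^+$. Glue to $\HH$ also a copy of $\sigma(\Delta^+)$, along
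$\sigma(U)$, by the map $\sigma\circ w\circ\sigma$. As
$U\cap\sigma(U)=\emptyset$, the two attached pieces are disjoint open subsets of
the new surface $Y$. The preceding arguments therefore apply and give
$Y\simeq\HH$. The map $\sigma$ induces an antiholomorphic involution of $Y$
exchanging the two pieces. Any such involution of $\HH$ is the reflection in a
geodesic, so we can choose the identification in such a way that it is $\sigma$.
Then $\alpha$ commutes with $\sigma$, and $\beta(\Delta^+)$ lies on one side of
the unit semicircle. Applying $z\mapsto-1/z$ if necessary, we get
$\beta(\Delta^+)\subset\Delta^+$. The extended map $\beta$ is open, so
$\beta(\Delta)\subset\Delta$. The normalization $\beta(\infty)=\infty$ is achieved
by a map $\zeta\mapsto(\zeta+s)/(1+s\zeta)$, $-1<s<1$, which preserves $\HH$ and
$\Delta$ and commutes with $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
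Clearly (a) implies (b), and the lemmas give (b)$\Rightarrow$(c)$\Rightarrow$(d).
Assume (d). Define the Grunsky coefficients of $\beta$ by
\begin{equation}\label{grunsky}
\log\frac{\beta(a)-\beta(b)}{\beta'(\infty)(a-b)}
=-\sum_{j,k\ge1}\gamma_{jk}a^{-j}b^{-k}.
\end{equation}
Then (\ref{K}) becomes
\begin{equation}\label{split}
K_w(a,b)=\log\frac{\alpha(a)-\alpha(b)}{\alpha'(\infty)(a-b)}
+\sum_{j,k\ge1}\Bigl(\gamma_{jk}+\frac{\delta_{jk}}{k}\Bigr)w(a)^{-j}w(b)^{-k}.
\end{equation}
The second term is non-negative by the Grunsky inequality
$|\sum\gamma_{jk}x_jx_k|\le\sum x_k^2/k$ \cite{Gr,Duren}. Let
$B(a,b)=-(a-\bar b)^{-2}$, which is $\pi$ times the Bergman kernel of $\HH$. The
mixed derivative of the first term at $(a,\bar b)$ is
\begin{equation}\label{berg}
B(a,b)-\alpha'(a)\overline{\alpha'(b)}\,B(\alpha(a),\alpha(b)).
\end{equation}
This kernel is non-negative on all of $\HH$, because
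$f\mapsto(f\circ\alpha)\alpha'$ is a contraction of the Bergman space. Hence
$K_w\ge0$.
\end{proof}

\begin{corollary}
If $(F_{jk})_{j,k\ge n}\ge0$ for some $n$, then $(F_{jk})_{j,k\ge1}\ge0$.
Moreover, let $\gamma_{jk}$ be the Grunsky coefficients of any element of $\cG$.
If $\sum\gamma_{jk}x_jx_k\ge-C'\sum x_k^2/k$ holds with some $C'$ on a subspace of
finite codimension, then it holds with $C'=1$ for all $x$.
\end{corollary}

\begin{proof}
Both claims are instances of (b)$\Rightarrow$(a). For the second, take for $w$ the
inverse of the given element and use (\ref{split}), which is an identity of
series, with $\alpha=\id$.
\end{proof}

\section{Comparison of two solutions}\label{sec:order}

Now the time $t_0$ is included. We write $w\preceq\tilde w$ if
$(\tilde F_{jk}-F_{jk})_{j,k\ge0}\ge0$. By (\ref{M}) this means $M_\varphi\ge0$
for $\varphi=\tilde w\circ w^{-1}$. In that case
$M_\varphi(\infty,\infty)=\log(\tilde r/r)\ge0$. If this entry is zero, the whole
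zeroth row vanishes, and $\varphi=\id$ by (\ref{cocycle}). So $\preceq$ is a
partial order on $\cG$. It is invariant under composition on the right, and $r$ is
strictly increasing with respect to it.

\begin{theorem}\label{th2}
Let $w,\tilde w\in\cG$ and $\varphi=\tilde w\circ w^{-1}$. The following
conditions are equivalent.
\begin{itemize}
\item[(a)] $w\preceq\tilde w$.
\item[(b)] The matrix $(\tilde F_{jk}-F_{jk})$ has finitely many negative squares.
\item[(c)] $\varphi$ satisfies condition (c) of Theorem \ref{th1} with
$U\subset\Delta^+$.
\item[(d)] $\varphi=\beta^{-1}\circ\alpha$ for some $\alpha\in\cN$, $\beta\in\cD$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). By (\ref{K}) and (\ref{M}), the kernels $M_\varphi$ and
$K_\varphi-L$ have the same coefficients with $j,k\ge1$. So Lemmas \ref{cont} and
\ref{glue} give (b)$\Rightarrow$(c)$\Rightarrow$(d). To deduce (a) from (d) it
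suffices, by (\ref{cocycle}), to prove $M_{\beta^{-1}}\ge0$ and $M_\alpha\ge0$.

The first inequality goes back to Nehari \cite{Neh}. At large real points
$M_{\beta^{-1}}=G_\Delta-G_\Omega$, where $\Omega=\beta(\Delta)$ and $G$ denotes
the positive Green function. For a smooth real density $\rho$ with compact support
in $\Omega$, the Dirichlet principle gives
\[
\iint G_\Omega\,\rho\,\rho=\sup_{h\in C_0^\infty(\Omega)}
\Bigl(2\int h\rho-\frac1{2\pi}\int|\mathrm{grad}\,h|^2\Bigr),
\]
and the right-hand side increases with the domain. The difference
$G_\Delta-G_\Omega$ is continuous on $\Omega\times\Omega$, so we may let $\rho$
tend to a sum of point charges.

For the second inequality take $a_i\in V$ and real $\lambda_i$. Integrate the
non-negative kernel (\ref{berg}) in both variables over the sum, with weights
$\lambda_i$, of paths in $\HH$ from $\sigma(a_i)$ to $a_i$. With
$n(a,b)=\log|\alpha(a)-\overline{\alpha(b)}|-\log|a-\bar b|$ we obtain
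\[
\sum_{i,j}\lambda_i\lambda_j\bigl[n(a_i,a_j)+n(\sigma a_i,\sigma a_j)
-n(a_i,\sigma a_j)-n(\sigma a_i,a_j)\bigr]\ge0.
\]
Since $\alpha$ commutes with $\sigma$, the bracket equals
\[
2\log\left|\frac{\alpha(a_i)-\overline{\alpha(a_j)}}{a_i-\bar a_j}\cdot
\frac{a_ia_j-1}{\alpha(a_i)\alpha(a_j)-1}\right|.
\]
This tends to $2M_\alpha(a_i,a_j)$ as the $a_i$ tend to large real points.
\end{proof}

\section{The symmetric radial L\"owner equation}\label{sec:loewner}

We consider equation (\ref{int1}) in the L\"owner--Kufarev form
\begin{equation}\label{LK}
\p_\tau\log w(z,\tau)=-\int P_\eta(w(z,\tau))\,d\mu_\tau(\eta),\qquad
P_\eta(w)=\frac{w-w^{-1}}{w+w^{-1}-\eta}.
\end{equation}
A \emph{driving measure} is a weakly measurable family of probability measures
$\mu_\tau$, $0\le\tau\le T$, supported in a common bounded interval of $\RR$. For
large $|w|$ the function $P_\eta$ is bounded and holomorphic, uniformly in $\eta$.
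So for $w(\cdot,0)\in\cG$ and large $|z|$ there is a unique absolutely continuous
solution. It belongs to $\cG$, and $r(\tau)=e^\tau r(0)$.

\begin{theorem}\label{th3}
Let $w,\tilde w\in\cG$. There is a driving measure for which the solution of
(\ref{LK}) with $w(\cdot,0)=w$ satisfies $w(\cdot,T)=\tilde w$ if and only if
$w\preceq\tilde w$.
\end{theorem}

Together with Theorem \ref{th2}, this gives the geometric meaning of every
solution of (\ref{int1}), for any bounded measurable real driving function and
increasing $r$.

We first compute the variation of the Hessian. Put $x(\zeta)=\zeta+\zeta^{-1}$ and
$y(\zeta)=\zeta-\zeta^{-1}$.

\begin{lemma}\label{var}
Suppose that the coefficients of $\psi_\tau\in\cG$ are differentiable at some
$\tau$. Write $\zeta=\psi_\tau(a)$, $\omega=\psi_\tau(b)$, and define real numbers
$m_n$ by the formal expansion
$-\p_\tau\log\zeta=y(\zeta)\sum_{n\ge0}m_nx(\zeta)^{-n-1}$. Then
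\begin{equation}\label{hankel}
\p_\tau M_{\psi_\tau}(a,b)=y(\zeta)y(\omega)\sum_{j,k\ge0}m_{j+k}\,
x(\zeta)^{-j-1}x(\omega)^{-k-1}.
\end{equation}
\end{lemma}

\begin{proof}
The series $y(\zeta)x(\zeta)^{-n-1}$ starts with a non-zero multiple of $a^{-n}$,
so the $m_n$ are well defined. Differentiating and using
$(\zeta-\omega)(\zeta\omega-1)=\zeta\omega(x(\zeta)-x(\omega))$, we find
\[
\p_\tau\log E(\zeta,\omega)=
\frac{y(\omega)\,\p_\tau\log\zeta-y(\zeta)\,\p_\tau\log\omega}{x(\zeta)-x(\omega)}.
\]
Now use
$(x_2^{-n-1}-x_1^{-n-1})/(x_1-x_2)=\sum_{j+k=n}x_1^{-j-1}x_2^{-k-1}$.
\end{proof}

Thus the derivative of the Hessian is triangularly congruent to the Hankel matrix
$(m_{j+k})$. Next we show that the order has no gaps.

\begin{lemma}\label{gap}
If $\id\prec\chi$, then there is $\chi'\in\cG$ with $\id\prec\chi'\prec\chi$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a proper simply connected subdomain of the unit disc $\DD$,
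symmetric under conjugation. We first construct a symmetric simply connected
domain $\Omega'$ with $\Omega\subsetneq\Omega'\subsetneq\DD$. The set
$X=\widehat\CC\setminus\Omega$ is a continuum. Choose a smaller concentric open
disc $\DD'$ meeting both $\Omega$ and $X$. Let $X'$ be the component of
$X\setminus\DD'$ containing $\widehat\CC\setminus\DD$. Each component of a proper
closed subset of a continuum meets the boundary of that subset
\cite[Ch.~V]{Nad}, so $X'$ meets $\p\DD'$. The component $\Omega'$ of
$\widehat\CC\setminus X'$ containing $\DD'$ has the required properties.

Write $\chi=\beta^{-1}\circ\alpha$ as in Theorem \ref{th2}. If neither factor is
the identity, take $\chi'=\alpha$.

Suppose $\chi=\beta^{-1}$. Then $\beta(\Delta)\ne\Delta$. Take a symmetric simply
connected $\Omega'$ strictly between $\beta(\Delta)$ and $\Delta$, and let
$\beta_1$ be the normalized Riemann map of $\Delta$ onto it. Both $\beta_1$ and
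$\beta_1^{-1}\circ\beta$ lie in $\cD\setminus\{\id\}$, so $\chi'=\beta_1^{-1}$
works.

Suppose $\chi=\alpha$. Then $\alpha(\HH)\ne\HH$, because the only affine map in
$\cN$ is the identity. Take a $\sigma$-invariant simply connected $\Omega'$
strictly between $\alpha(\HH)$ and $\HH$. As in the proof of Lemma \ref{glue},
there is a conformal map $f:\Omega'\to\HH$ commuting with $\sigma$ and sending
$V\subset\Omega'$ into $\Delta^+$. It extends by reflection to a univalent map of
a neighborhood of $\infty$ into $\Delta$. Composing with
$\zeta\mapsto(\zeta+s)/(1+s\zeta)$, we get $f\in\cG$. Both $f^{-1}$ and
$f\circ\alpha$ lie in $\cN\setminus\{\id\}$, so $\chi'=f\circ\alpha$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For a solution of (\ref{LK}) we have $m_n=\int\eta^nd\mu_\tau$, and Lemma
\ref{var} gives
\begin{equation}\label{mono}
\p_\tau\,\nabla(a)\nabla(b)F=\int P_\eta(w(a,\tau))P_\eta(w(b,\tau))\,
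d\mu_\tau(\eta)\ge0.
\end{equation}
This proves necessity. Conversely, let $\varphi=\tilde w\circ w^{-1}\succ\id$ and
$T=\log(\tilde r/r)$.

\emph{A monotone path.} Let $I=\{\psi\in\cG:\id\preceq\psi\preceq\varphi\}$. For
$\psi\in I$ we have $(M_\psi)_{0k}^2\le T\,(M_\varphi)_{kk}$. By (\ref{cocycle}),
the functions $\log(a/\psi(a))$ are therefore holomorphic and uniformly bounded in
a fixed neighborhood of $\infty$. Hence $I$ is compact for coefficientwise
convergence, and the order relation is closed.

Take a maximal totally ordered subset of $I$. It contains $\id$ and $\varphi$, and
it is closed, hence compact. The function $\tau(\psi)=(M_\psi)_{00}$ is continuous
and strictly increasing on it, and so maps it homeomorphically onto a compact
subset of $[0,T]$ containing $0$ and $T$. A gap in the image would give two
neighboring elements $\psi'\prec\psi''$. Lemma \ref{gap}, applied to
$\psi''\circ\psi'^{-1}$, would then contradict maximality. We obtain an increasing
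path $\psi_\tau$, $0\le\tau\le T$, from $\id$ to $\varphi$. Write
$M(\tau)=M_{\psi_\tau}$.

\emph{Absolute continuity.} For $s<\tau$, positivity of $M(\tau)-M(s)$ gives
\[
|M_{0k}(\tau)-M_{0k}(s)|^2\le(\tau-s)\bigl(M_{kk}(\tau)-M_{kk}(s)\bigr).
\]
Sum over disjoint intervals and use the Cauchy--Schwarz inequality. Since $M_{kk}$
is monotone, $M_{0k}$ is absolutely continuous. All coefficients of $\psi_\tau$
and $M(\tau)$ are polynomials in the $M_{0k}$ and $e^{\pm\tau}$, so they are
absolutely continuous too.

For almost all $\tau$, Lemma \ref{var} applies and shows that $(m_{j+k}(\tau))$ is
non-negative, with $m_0=1$. By Hamburger's theorem \cite{Akh},
$m_n(\tau)=\int\eta^nd\mu_\tau$ for a probability measure $\mu_\tau$ on $\RR$.

\emph{Bounded support.} Taking residues in (\ref{hankel}) and using
$dx(\zeta)=y(\zeta)\,d\log\zeta$, we get
\[
m_{2n}=\sum_{j,k\le n}c_{nj}c_{nk}\,\p_\tau M_{jk},\qquad
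c_{nj}=\frac1{2\pi i}\oint a^{-j}x(\psi_\tau(a))^n\,d\log\psi_\tau(a).
\]
The contour can be a fixed large circle, so $|c_{nj}|\le C_1^{n+1}$ uniformly in
$\tau$. As $\p_\tau M\ge0$, we have
$m_{2n}\le(n+1)C_1^{2n+2}\sum_{j\le n}\p_\tau M_{jj}$. The numbers
$(M_\varphi)_{jj}$ grow at most exponentially, and hence
$\int_0^Tm_{2n}\,d\tau\le C_2^{n+1}$. It follows that
$\sum_n(2C_2)^{-n}m_{2n}(\tau)$ is finite almost everywhere. So $\mu_\tau$ is
supported in $\eta^2\le2C_2$ for almost all $\tau$. The moments are measurable in
$\tau$, so the family $\mu_\tau$ is weakly measurable.

The definition of $m_n$ now says that $w(z,\tau)=\psi_\tau(w(z))$ satisfies the
integrated form of (\ref{LK}) coefficientwise. Both sides converge for large
$|z|$, uniformly in $\tau$, which completes the proof.
\end{proof}

\section{One-variable reductions}\label{sec:red}

Let $\mu_\tau$ be the point mass at $\eta(\tau)$, where $\eta$ is a real
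polynomial. The solution of (\ref{LK}) then gives a one-variable reduction by the
hodograph method of \cite{TZ}. No bound on $\eta$ is needed, as the following
formula shows. Let $F_{jk}(\tau)$ be the Hessian determined by $w(\cdot,\tau)$,
and expand
\[
P_{\eta(\tau)}(w(z,\tau))=\Phi_0+\sum_{k\ge1}\Phi_k(\tau)\frac{z^{-k}}{k},\qquad
\Phi_0=1.
\]
By (\ref{mono}), $\p_\tau F_{jk}=\Phi_j\Phi_k$. For any finite set of times, near
the segment $0\le t_0\le T$, $t_1=t_2=\ldots=0$, define $\lambda$ by
$\sum_{k\ge0}t_k\Phi_k(\lambda)=\lambda$. Differentiating twice, one sees that
\[
F=\frac12\sum_{j,k\ge0}F_{jk}(0)t_jt_k+
\frac12\int_0^\lambda\Bigl(\sum_{k\ge0}t_k\Phi_k(s)-s\Bigr)^2ds
\]
has Hessian $F_{jk}(\lambda)$. So $F$ solves the hierarchy, and $\lambda=t_0$ on
the segment. We say that $w(\cdot,T)$, $T\ge0$, is \emph{generated} from
$w(\cdot,0)$ by a one-variable reduction. Limits below are coefficientwise.

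\begin{theorem}\label{th4}
Let $w,\tilde w\in\cG$.
\begin{itemize}
\item[(i)] $w\preceq\tilde w$ if and only if $\tilde w$ is a limit of functions
generated from $w$ by one-variable reductions.
\item[(ii)] $w$ is convex if and only if it is a limit of functions generated by
one-variable reductions from the maps of discs, $(z-u)/\varepsilon$ with $u\in\RR$,
$\varepsilon>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The ``if'' parts follow from (\ref{mono}), since discs are convex by (\ref{K}) and
non-negativity of a matrix is preserved in the limit.

(i) Take $\mu_\tau$ from Theorem \ref{th3}. There are polynomials $\eta_n$,
uniformly bounded on $[0,T]$, such that $\delta_{\eta_n(\tau)}d\tau$ tends weakly
to $\mu_\tau d\tau$. This is the usual approximation of relaxed controls
\cite{Warga}: divide $[0,T]$ into short intervals, approximate the mean of
$\mu_\tau$ on each by finitely many atoms, visit these atoms for proportional
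times, and approximate the resulting step function in measure by a uniformly
bounded sequence of polynomials.

For $|z|\ge R$, with $R$ independent of $n$, the functions $w_n(z,\tau)/z$ are
uniformly bounded and uniformly Lipschitz in $\tau$. Every uniform limit in $\tau$
solves (\ref{LK}). By uniqueness and Vitali's theorem,
$w_n(\cdot,T)\to\tilde w$.

(ii) In view of (i), it suffices to approximate a convex $w$ by functions each of
which is $\succeq$ some disc. Write $w=\beta^{-1}\circ\alpha$ as in Theorem
\ref{th1}. Replacing $\beta(\zeta)$ by $\beta(\rho\zeta)$ with $\rho>1$ close to
$1$, we may assume that $\beta(\Delta)$ omits a neighborhood of a real point
$y_0$.

Next we approximate $\alpha$ by slit maps. For large $R$, reflection extends
$\alpha$ univalently to $\widehat\CC\setminus[-R,R]$. So $f=\alpha\circ g$ lies in
$\cS$, where $g(\zeta)=R(\zeta+\zeta^{-1})/2$. Take $R$ so large that
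$f(-s)<y_0<f(s)$ for all $s>1$. Let $\Gamma$ be the upper half of the curve
$f(\{|\zeta|=s\})$ with a short arc ending at $f(s)$ removed. Let $f_\Gamma\in\cS$
map $\Delta$ onto the complement of $\Gamma\cup\bar\Gamma\cup[f(-s),f(s)]$. By the
Carath\'eodory kernel theorem \cite{Duren}, $f_\Gamma\to f$ if first the gap
closes and then $s\to1$. Hence $\alpha_\Gamma=f_\Gamma\circ g^{-1}\in\cP$ tends to
$\alpha$, and it maps $\HH$ onto $\HH\setminus\Gamma$.

The map $\alpha_\Gamma^{-1}$ extends by reflection across $y_0$ and sends it to a
point $u\in\RR$. For small $\varepsilon$ the set
$\alpha_\Gamma^{-1}(\beta(\Delta^+))$ therefore misses $|z-u|\le\varepsilon$. Let
$U$ be the component of this set containing $V$. The map
$w_\Gamma=\beta^{-1}\circ\alpha_\Gamma:U\to\Delta^+$ is univalent. Its graph is
closed in $\HH\times\Delta$: a limit point $(z,\zeta)$ satisfies
$\beta(\zeta)=\alpha_\Gamma(z)\in\HH$, whence $\zeta\in\Delta^+$ and $z\in U$.
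Thus $a\mapsto w_\Gamma(u+\varepsilon a)$ satisfies condition (c) of Theorem
\ref{th2}, which means $w_\Gamma\succeq(z-u)/\varepsilon$. Since $w_\Gamma\to w$,
the proof is complete.
\end{proof}

\noindent{\bf Example 1.} For $z(w)=r(w+c/w)$ formula (\ref{K}) gives
\[
K_w(a,b)=\sum_{k\ge1}\frac{1+c^k}{k}\,w(a)^{-k}w(b)^{-k}.
\]
For $|c|<1$ we have an ellipse. For $c<-1$ there are infinitely many negative
squares. For $c>1$ the solution is convex, although $z(w)$ is not univalent in
$\Delta$. In this case $w$ maps $\HH$ onto $\HH\cap\{|w|>\sqrt c\}$, and Theorem
\ref{th1} holds with $\beta=\id$.

\medskip\noindent{\bf Example 2.} For constant $\eta$ and $w(z,0)=z$, equation
(\ref{int1}) gives $z(w)=rw+\eta(r-1)+O(w^{-1})$. A univalent map
$rw+u_0+\ldots$ of $\Delta$ into itself satisfies Pick's inequality
$|u_0|\le2(r-1)$ \cite{Pick}. So for $|\eta|>2$ and $r>1$ this reduction does not
describe any subdomain of $\Delta$, with slits or without. The factor $\alpha$ in
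Theorem \ref{th2} is therefore necessary.

\medskip\noindent{\bf Example 3.} Convergence cannot be dropped. For a formal
series $w=z-\sum_{k\ge1}c_kz^{-k}$, the $(j,k)$ coefficient of $K_w$ is
$c_{j+k-1}$ plus a polynomial in the earlier $c_i$. Take $c_1=-2$, $c_{2n}=0$, and
choose $c_3,c_5,\ldots$ successively so large that each new Schur complement is
positive. Then the Hessian has exactly one negative square.

\section{Conclusion}

The Hessian of $F$ determines what the symmetric radial L\"owner equation can
produce. The equation joins two Lax functions exactly when their Hessians are
ordered, and the closure of the set it generates from discs is the set of convex
Lax functions. In both cases the geometric object is a pair of univalent maps. One
of them is the conformal map of a symmetric domain considered in \cite{TZ,Z26}.
The other is a self-map of the half plane, which is needed once the driving
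function is allowed to leave $[-2,2]$.

All these statements concern the Lax function at given values of the times. We do
not claim that convexity at one point persists under the flows of the hierarchy.
It would be interesting to find conditions under which it does, and to obtain
analogous results for the quadrant and elliptic L\"owner equations.

\appendix
\section{Appendix: Proof of the continuation lemma}

Here we prove Lemma \ref{cont}. On the complexification of a real Hilbert space,
$(\cdot,\cdot)$ denotes the bilinear product and
$\langle p,q\rangle=(p,\bar q)$ the Hermitian one. We use a standard domination
principle. Let $u,v$ be Hilbert space valued functions on a set, and suppose that
the kernel $\langle u(a),u(b)\rangle-\langle v(a),v(b)\rangle$ is non-negative.
Then $v=Wu$ for a linear contraction $W$, defined by
$\sum\lambda_iu(a_i)\mapsto\sum\lambda_iv(a_i)$.

The next lemma is the usual splitting of a form with finitely many negative
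squares.

\begin{lemma}\label{dec}
Let $A$ be a kernel with vanishing zeroth row and $\ind A=\kappa<\infty$. Then
\begin{equation}\label{decomp}
A(a,b)=(v(a),v(b))-\sum_{i=1}^\kappa f_i(a)f_i(b).
\end{equation}
Here $v(z)=\sum_{k\ge1}v_kz^{-k}$ converges for large $|z|$, the $v_k$ lie in a
real Hilbert space, and each $f_i$ is a finite real linear combination of the rows
$A_k(z)=\sum_jA_{kj}z^{-j}$.
\end{lemma}

\begin{proof}
Denote the bilinear form of the matrix by $[\cdot,\cdot]$. Choose finitely
supported vectors $e_1,\ldots,e_\kappa$ with $[e_i,e_l]=-\delta_{il}$. The vector
$x'=x+\sum_i[x,e_i]e_i$ is orthogonal to all $e_i$, so by maximality of $\kappa$
\[
[x,x]+\sum_i[x,e_i]^2=[x',x']\ge0.
\]
Put $f_i=\sum_k(e_i)_kA_k=\sum_kf_{ik}z^{-k}$. Then $A_{jk}+\sum_if_{ij}f_{ik}$ is
the Gram matrix of some vectors $v_k$. Their norms grow at most exponentially.
\end{proof}

Assume condition (b) of Theorem \ref{th1}. We apply Lemma \ref{dec} to
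\begin{equation}\label{A}
A(a,b)=\log\frac{r(w(a)-w(b))}{a-b}+(1+C)L(w(a),w(b)).
\end{equation}
We take $R$ so large that all series converge on $V$ and $w(V)\subset\Delta^+$.

\subsection{The graph lies on an analytic curve}

Write $\zeta=w(z)$. For $|b|$ much larger than $|z|$,
\[
A(z,b)=-\log\Bigl(1-\frac zb\Bigr)+\log\frac{r(w(b)-\zeta)}{b}
-(1+C)\log\Bigl(1-\frac1{\zeta w(b)}\Bigr).
\]
Expanding in $b^{-1}$, we find
\begin{equation}\label{rows}
A_k(z)=\frac{z^k}{k}-\Lambda_k(w(z)),
\end{equation}
where $\Lambda_k(\zeta)$ is a Laurent polynomial with highest term
$r^k\zeta^k/k$.

Let $e(s)=(s^n/\sqrt n)_{n\ge1}\in\ell^2$ for $|s|<1$, and put
\[
p(z)=e\Bigl(\frac{z-i}{z+i}\Bigr),\qquad q(\zeta)=\sqrt{1+C}\;e(1/\zeta).
\]
These functions are holomorphic on $\HH$ and $\Delta$ respectively, and
$\langle p'(a),p'(b)\rangle=B(a,b)$. For $a,b\in V$, differentiation of (\ref{A})
gives
\[
(\p_a\p_bA)(a,\bar b)=\langle p'(a),p'(b)\rangle
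+\langle(q\circ w)'(a),(q\circ w)'(b)\rangle
-w'(a)\overline{w'(b)}\,B(w(a),w(b)).
\]
The subtracted kernel is non-negative, since $w(V)\subset\HH$. Comparing with
(\ref{decomp}), we see that $v'$ is dominated on $V$ by the derivative of
$(p,\,q\circ w,\,f_1,\ldots,f_\kappa)$. After integration,
\begin{equation}\label{v}
v(z)=W\bigl(p(z),\,q(w(z)),\,f_1(z),\ldots,f_\kappa(z)\bigr)+\mathrm{const},
\qquad z\in V,
\end{equation}
with a contraction $W$.

Let $\mathcal X$ be the space of functions $\Phi(z)-\Psi(w(z))$ on $V$, with
$\Phi$ holomorphic on $\HH$ and $\Psi$ holomorphic on $\Delta$, including
$\infty$. By (\ref{decomp}), $A_k(z)=(v(z),v_k)-\sum_if_{ik}f_i(z)$. So (\ref{v})
shows that every $A_k$ lies in $\mathcal X+\mathrm{span}(f_1,\ldots,f_\kappa)$.
Therefore a non-trivial linear combination of $A_1,\ldots,A_{\kappa+1}$ lies in
$\mathcal X$. By (\ref{rows}), this is a relation
\[
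\Phi_1(z)=\Psi_1(w(z)),\qquad z\in V,
\]
where $\Phi_1$ is holomorphic on $\HH$, and $\Psi_1$ is holomorphic on
$\Delta\setminus\{\infty\}$ and has a pole at $\infty$.

The equation $\Phi_1(z)=\Psi_1(\zeta)$ thus defines an analytic curve in
$\HH\times(\Delta\setminus\{\infty\})$. Because of the pole, this curve is closed
in $\HH\times\Delta$. Let $Z$ be its irreducible component containing the graph of
$w|_V$, and let $\Sigma\to Z$ be the normalization \cite{Chirka}. Here $\Sigma$ is
a connected Riemann surface, and the map is onto and is injective outside a
countable set. We regard $V$ as an open subset of $\Sigma$, and $z,\zeta$ as
non-constant holomorphic functions on $\Sigma$.

\subsection{The curve is the graph of a univalent map}

By (\ref{rows}), all $A_k$, and hence all $f_i$, extend holomorphically to
$\Sigma$. By (\ref{v}), so does $v$. Exponentiate (\ref{A}) at $(a,b)$ and at
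$(a,\bar b)$ with $a,b\in V$, substitute (\ref{decomp}), and apply the identity
theorem. For all $P,Q\in\Sigma$ we obtain
\begin{align}
r(\zeta_P-\zeta_Q)&=(z_P-z_Q)\Bigl(1-\frac1{\zeta_P\zeta_Q}\Bigr)^{1+C}
e^{(v(P),v(Q))-\sum_if_i(P)f_i(Q)},\label{e1}\\
r(\zeta_P-\bar\zeta_Q)&=(z_P-\bar z_Q)\Bigl(1-\frac1{\zeta_P\bar\zeta_Q}\Bigr)^{1+C}
e^{\langle v(P),v(Q)\rangle-\sum_if_i(P)\overline{f_i(Q)}},\label{e2}
\end{align}
with principal values of the powers.

Setting $Q=P$ in (\ref{e2}) shows that $\mathrm{Im}\,\zeta>0$ on $\Sigma$. By
(\ref{e1}), $z_P=z_Q$ if and only if $\zeta_P=\zeta_Q$. Suppose that $z_P=z_Q$
with $P\ne Q$. As $z$ is an open map, there are uncountably many such pairs near
$(P,Q)$. The two points of each pair have the same image in $Z$, which is
impossible. So $z$ and $\zeta$ are both injective on $\Sigma$. Hence $Z$ is the
graph of a univalent map from $U=z(\Sigma)$ into $\Delta^+$. It is closed in
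$\HH\times\Delta$, and (c) is proved.

\subsection{The second assertion}

Suppose that $\ind(K_w-L)<\infty$. Since $L\ge0$, we have $\ind K_w<\infty$, and
the preceding argument applies with $C=0$, $A=K_w$. Apply Lemma \ref{dec} also to
$K_w-L$:
\[
K_w(a,b)-L(a,b)=(\tilde v(a),\tilde v(b))-\sum_ig_i(a)g_i(b).
\]
The $g_i$ are linear combinations of the functions $A_k(z)-z^{-k}/k$, so they are
holomorphic on $U$. Subtracting this from (\ref{decomp}) shows that the kernel
$L(a,\bar b)=\langle e(1/a),e(1/b)\rangle$ is dominated on $V$ by
$\langle v(a),v(b)\rangle+\sum_ig_i(a)\overline{g_i(b)}$. Hence
$e(1/z)=\tilde W(v(z),g_1(z),g_2(z),\ldots)$ on $V$, with a contraction
$\tilde W$. Each component of this identity extends to $U$, and so
\[
\frac{|z|^{-2n}}{n}\le\|v(z)\|^2+\sum_i|g_i(z)|^2,\qquad z\in U,\quad n\ge1.
\]
Letting $n\to\infty$ gives $|z|\ge1$ on $U$. Since $U$ is open,
$U\subset\Delta^+$. This proves Lemma \ref{cont}.

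\begin{thebibliography}{99}

\bibitem{KZ} I. Krichever and A. Zabrodin, \emph{Constrained Toda hierarchy and
turning points of the Ruijsenaars--Schneider model}, Lett. Math. Phys. {\bf 112}
(2022) 23.

\bibitem{TZ} T. Takebe and A. Zabrodin, \emph{Dispersionless version of the
constrained Toda hierarchy and symmetric radial L\"owner equation},
arXiv:2204.04406.

\bibitem{Z24} A. Zabrodin, \emph{Dispersionless limit of the B-Toda hierarchy},
arXiv:2401.05919.

\bibitem{WZ} P. Wiegmann and A. Zabrodin, \emph{Conformal maps and integrable
hierarchies}, Commun. Math. Phys. {\bf 213} (2000) 523--538.

\bibitem{GT} J. Gibbons and S. Tsarev, \emph{Conformal maps and reductions of the
Benney equations}, Phys. Lett. A {\bf 258} (1999) 263--271.

\bibitem{ATZ} V. Akhmedova, T. Takebe and A. Zabrodin, \emph{L\"owner equations
and reductions of dispersionless hierarchies}, arXiv:2010.02277.

\bibitem{Z26} A. Zabrodin, \emph{Integrable hierarchies of BKP type, conformal
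maps and inverse problem of potential theory}, arXiv:2612.45472.

\bibitem{Teo} L.-P. Teo, \emph{Analytic functions and integrable hierarchies:
characterization of tau functions}, Lett. Math. Phys. {\bf 64} (2003) 75--92.

\bibitem{Gr} H. Grunsky, \emph{Koeffizientenbedingungen f\"ur schlicht abbildende
meromorphe Funktionen}, Math. Z. {\bf 45} (1939) 29--61.

\bibitem{Duren} P. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{Bauer} R. O. Bauer, \emph{Chordal Loewner families and univalent Cauchy
transforms}, arXiv:math/0306130.

\bibitem{FG} C. H. FitzGerald, \emph{On analytic continuation to a schlicht
function}, Proc. Amer. Math. Soc. {\bf 18} (1967) 788--792.

\bibitem{Horn} R. A. Horn, \emph{On boundary values of a schlicht mapping}, Proc.
Amer. Math. Soc. {\bf 18} (1967) 782--787.

\bibitem{BS} S. Bergman and M. Schiffer, \emph{Kernel functions and conformal
mapping}, Compositio Math. {\bf 8} (1951) 205--249.

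\bibitem{Tammi} O. Tammi, \emph{Extremum Problems for Bounded Univalent
Functions}, Lecture Notes in Math. {\bf 646}, Springer, 1978.

\bibitem{Gum} P. Gumenyuk, \emph{Parametric representation of univalent functions
with boundary regular fixed points}, arXiv:1603.04043.

\bibitem{Neh} Z. Nehari, \emph{Some inequalities in the theory of functions},
Trans. Amer. Math. Soc. {\bf 75} (1953) 256--286.

\bibitem{Nad} S. B. Nadler, \emph{Continuum Theory: An Introduction}, Marcel
Dekker, 1992.

\bibitem{Akh} N. I. Akhiezer, \emph{The Classical Moment Problem}, Oliver and
Boyd, 1965.

\bibitem{Warga} J. Warga, \emph{Optimal Control of Differential and Functional
Equations}, Academic Press, 1972.

\bibitem{Pick} G. Pick, \emph{\"Uber die konforme Abbildung eines Kreises auf ein
schlichtes und zugleich beschr\"anktes Gebiet}, Sitzungsber. Kaiserl. Akad. Wiss.
Wien {\bf 126} (1917) 247--263.

\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

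\end{thebibliography}

\end{document}
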